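\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bq}{{\bf q}}
\newcommand{\taue}{\tau_{{}_{\rm E}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On the Yang--Zhou formula for the extended\\ generalized BGW tau-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhou expressed the open extension of the generalized BGW tau-function through an explicit
sequence of numbers~$g_n$, and showed that it satisfies a linear scaling equation. We give a short proof
of their theorem. Reading $\p_x^{-1}$ as integration from~$0$, we identify the $g_n$ with the derivatives
at $x=0$ of $P^{-1}(1)$, where $P$ is the dressing operator. Both assertions then follow from the scale
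invariance of~$P$. The proof uses neither the bilinear identity nor any differential equation in the
spectral parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

The Br\'ezin--Gross--Witten (BGW) model~\cite{BG,GW} and its one-parameter deformation give
tau-functions of the KdV hierarchy; see~\cite{A,DYZ}. In his work on open intersection numbers,
Buryak~\cite{B1,B2} extended the KdV hierarchy to the Burgers--KdV hierarchy, and wrote the open partition
function as a residue of the KdV wave function against an explicit series. Yang and Zhou~\cite{YZ} found
the corresponding series for the generalized BGW tau-function. The purpose of this paper is to give a
simpler proof of their theorem.

We first fix the setting, which is that of~\cite{YZ}. Let $\bq=(q_1,q_2,\dots)$, $x=q_1$,
$\p_n=\p/\p q_n$ and $\p=\p_1$; a prime means $\p/\p x$. The Burgers--KdV hierarchy is the system
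\[
\p_n w=K_n',\qquad \p_n\rho=R_n',\qquad n\geq1,
\]
where $K_1=w$, $K_2=0$, $R_1=\rho$, $R_2=\rho^2+\rho'+2w$, and
\begin{align}
K_{n+2}'&=\bigl(\tfrac14\p^3+2w\p+w'\bigr)K_n,\label{recK}\\
R_{n+2}&=\bigl((\p+\rho)^2+2w\bigr)R_n+\bigl(\rho+\tfrac32\p\bigr)K_n,\label{recR}
\end{align}
with zero constants of integration. The \emph{tau-tuple} $(\tau_1,\tau_2)$ of a solution
$(w,\rho)\in\CC[[\bq]]^2$ consists of two invertible elements of $\CC[[\bq]]$ with
\[
\p_{2i-1}\p_{2j-1}\log\tau_1=\Omega_{i,j},\qquad \p_n\log\tau_2=R_n .
\]
Here the $\Omega_{i,j}$, with $\Omega_{1,1}=w$, are the differential polynomials in~$w$ forming the
canonical tau-structure of the KdV hierarchy~\cite{BDY,DYZ}, so $\tau_1$ is a KdV tau-function of~$w$.
We always take $\tau_1$ independent of $q_2,q_4,\dots$ and $\tau_2({\bf 0})=1$, and we put
$\taue=\tau_1\tau_2$.

Write $\xi=\sum_{n\geq1}q_nz^n$ and $e^\xi=\sum_k h_kz^k$, and let $s_\lambda=\det(h_{\lambda_i-i+j})$ be the
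Schur polynomial of a partition~$\lambda$ of length~$\ell$. The linear operator $T_0$ on $\CC[[\bq]]$ is
given by
\begin{equation}\label{T0}
T_0(s_\lambda)=(-1)^i\,s_{(\lambda_1-1,\dots,\lambda_i-1,\,i,\,\lambda_{i+1},\dots,\lambda_\ell)}
\quad\text{if } \lambda_i>i\geq\lambda_{i+1},
\end{equation}
and by $T_0(s_\lambda)=0$ if there is no such $i\geq 0$ (with $\lambda_0=\infty$, $\lambda_{\ell+1}=0$).
To numbers $g_0=1,g_1,g_2,\dots$ we attach a series $g(z)$, numbers~$b_k$ and a multiplication
operator~$Q$ by
\begin{equation}\label{Q}
g(z)=\sum_{n\geq0}g_nz^{-n}=e^{\sum_{k\geq1}b_kz^{-k}},\qquad Q=e^{\sum_{k\geq1}kb_kq_k}.
\end{equation}
Finally, with $[z^{-1}]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$, the \emph{dressing operator} $P$ and the
coefficients $\chi_k$ of its inverse are defined by
\begin{equation}\label{P}
\sum_{k\geq0}\phi_kz^{-k}=\frac{\tau_1(\bq-[z^{-1}])}{\tau_1(\bq)},\qquad
P=\sum_{k\geq0}\phi_k\,\p^{-k},\qquad P^{-1}=\sum_{k\geq0}\p^{-k}\circ\chi_k .
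\end{equation}
Note that $\phi_0=\chi_0=1$. We begin with a statement that holds for every solution.

\begin{prp}\label{prp}
Let $(\tau_1,\tau_2)$ be the tau-tuple of a solution to the Burgers--KdV hierarchy, and set
\begin{equation}\label{gn}
g_n=\sum_{k=0}^n\p^{\,n-k}(\chi_k\tau_2)\big|_{\bq={\bf 0}},\qquad n\geq0.
\end{equation}
Then $\tau_1\tau_2=Q\circ T_0\circ Q^{-1}(\tau_1)$.
\end{prp}

We now turn to the BGW case. A bar will denote restriction to $q_2=q_3=\cdots=0$. For $C\in\CC$, the
\emph{generalized BGW solution} is the solution with
\begin{equation}\label{ini}
\bar w=\frac{C}{(1-x)^2},\qquad \bar\rho=0 .
\end{equation}
As in~\cite{A,DYZ,YZ}, its tau-function $\tau_1$ is normalized by
\begin{equation}\label{scal}
(D+C)\,\tau_1=0,\qquad\text{where}\quad D=\sum_{n\geq1}n\,(q_n-\delta_{n,1})\,\p_n .
\end{equation}

\begin{thm}[Yang--Zhou {\cite[Theorem~1.6]{YZ}}]\label{thm}
Let $C\in\CC$, and let $(\tau_1,\tau_2)$ be the normalized tau-tuple of the generalized BGW solution.
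Define $Q$ by~\eqref{Q} from $g_0=1$ and
\begin{equation}\label{gbgw}
g_n=(n-1)!\sum_{k=1}^n\frac1{k!\,(k-1)!}\prod_{i=1}^k\Bigl(C+\frac{i(i-1)}2\Bigr),\qquad n\geq1.
\end{equation}
Then
\begin{equation}\label{main}
\tau_2=\frac1{\tau_1}\,Q\circ T_0\circ Q^{-1}(\tau_1)\qquad\text{and}\qquad (D+C)\,\taue=0 .
\end{equation}
\end{thm}

The only earlier proof that we know is the one in~\cite{YZ}, which follows the method of Buryak~\cite{B2}
and Bertola--Yang~\cite{BeY}. There $g(z)$ is first shown to exist and is then identified indirectly.
The action of $D+C$ on the wave function and its dual, multiplied by~$\tau_1$, is converted into
differential operators in~$z$. The initial values of both functions are found from a second order
equation in~$z$. An integration by parts in the residue, the bilinear identity and a uniqueness argument
then give an inhomogeneous differential equation for~$g(z)$, which is solved.

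Here the $g_n$ are computed directly, and this chain is not needed. What remains of it is a two-term
recursion for the coefficients of~$P^{-1}$. Formula~\eqref{gbgw} is then~\eqref{gn} term by term, and
the second equation in~\eqref{main} comes from a commutator, independently of the first.

Several ingredients are due to others. The linearization of the Burgers flows and the reduction to
initial data are Buryak's~\cite{B1,B2}. The rewriting of the residue as $Q\circ T_0\circ Q^{-1}$, and the
existence of suitable $g_n$ for every solution, are from~\cite{YZ}. Formula~\eqref{gn} is the expansion at
$\bq={\bf 0}$ of the spectral density of Aratyn, Nissimov and Pacheva~\cite[Proposition~3.1
and~(3.30)]{ANP}, who obtained it from the bilinear and Fay identities; we do not use their result.
Viewing a dressing operator as a Volterra integral operator is an old idea~\cite{ZS}. Our contribution is
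to see that this view gives~\eqref{gn} in a few lines, and that~\eqref{gn} and scale invariance give the
whole theorem. For other recent work on the Burgers--KdV hierarchy and on residue formulas of this type,
see~\cite{FGW} and~\cite{BTT}.

\medskip

\noindent{\bf Organization of the paper.}
Section~\ref{sec2} collects the standard facts that we share with~\cite{YZ}.
Proposition~\ref{prp} is proved in Section~\ref{sec3} and Theorem~\ref{thm} in Section~\ref{sec4}.
Appendix~\ref{app} supplies the proofs of two known lemmas, so that no lemma of~\cite{YZ} is used as an input.

\section{A review of the linear problem}\label{sec2}

Pseudo-differential operators in $\p$ are multiplied by the Leibniz rule
\begin{equation}\label{leib}
\p^k\circ c=\sum_{l\geq0}\binom kl\,c^{(l)}\,\p^{k-l},\qquad k\in\mathbb Z .
\end{equation}
Let $L=\p^2+2w$, let $B_n=(L^{n/2})_+$ be the differential part of $L^{n/2}$, and let
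$\psi=\sum_{k\geq0}\phi_kz^{-k}e^\xi$. We quote Sato's formula for a KdV tau-function
(see~\cite[Chapter~6]{Di}, and~\cite{BDY} for the agreement of Sato's tau-function with the one defined by
the~$\Omega_{i,j}$):
\begin{equation}\label{sato}
L=P\circ\p^2\circ P^{-1},\qquad \p_n\psi=B_n\psi\quad(n\geq1).
\end{equation}
For even $n$ the second equation is just $L^{n/2}\psi=z^n\psi$.

\begin{lem}[\cite{B1,B2}]\label{lem-lin}
The series $\tau_2$ solves the linear system
\begin{equation}\label{lin}
\p_nu=B_nu,\qquad n\geq1 .
\end{equation}
A solution $u\in\CC[[\bq]]$ of~\eqref{lin} is determined by $\bar u$.
\end{lem}

For $F=\sum_kF_kz^{-k}\in\CC[[\bq]]((z^{-1}))$, the constant term
$[z^0]\,Fe^\xi=\sum_{k\geq0}F_kh_k$ is a well-defined element of $\CC[[\bq]]$, because $h_k$ has degree $k$
when $\deg q_n=n$. The operation $[z^0]$ is $\CC[[\bq]]$-linear and commutes with every~$\p_n$.
The next lemma is Bernstein's formula; see~\cite[I.5, Example~29]{M} and~\cite{CG}.

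\begin{lem}\label{lem-ber}
For every $f\in\CC[[\bq]]$ we have $T_0(f)=[z^0]\,f(\bq-[z^{-1}])\,e^\xi$.
\end{lem}

\section{Proof of Proposition~\ref{prp}}\label{sec3}

Let $I$ be the operator $f\mapsto\int_0^xf(y)\,dy$ on $\CC[[x]]$.

\begin{lem}\label{lem-vol}
The rule $\bigl(\sum_{k\geq0}c_k\p^{-k}\bigr)(f)=\sum_{k\geq0}c_k\,I^kf$ defines an action on $\CC[[x]]$ of
the ring of pseudo-differential operators of order $\leq0$ with coefficients in $\CC[[x]]$.
\end{lem}

\begin{proof}
The sum converges since $x^k$ divides $I^kf$. We only have to check that $I^k$, $k\geq1$, obeys the
rule~\eqref{leib} for~$\p^{-k}$. Expanding $c(y)$ in powers of $y-x$ in Cauchy's formula for a repeated
integral gives
\[
I^k(cf)=\int_0^x\frac{(x-y)^{k-1}}{(k-1)!}\,c(y)f(y)\,dy
=\sum_{l\geq0}(-1)^l\frac{(k+l-1)!}{(k-1)!\,l!}\,c^{(l)}\,I^{k+l}f ,
\]
and the numerical coefficient is $\binom{-k}{l}$.
\end{proof}

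\begin{proof}[Proof of Proposition~\ref{prp}]
By Lemma~\ref{lem-vol} and~\eqref{gn},
\[
G:=\bar P^{-1}(\bar\tau_2)=\sum_{k\geq0}I^k(\bar\chi_k\bar\tau_2)=\sum_{n\geq0}g_n\frac{x^n}{n!} .
\]
Put $u=[z^0]\,g(z)\psi$. By~\eqref{sato}, $u$ solves~\eqref{lin}. As $\bar h_m=x^m/m!$, its initial value is
\[
\bar u=\sum_{k,n\geq0}\bar\phi_k\,g_n\frac{x^{n+k}}{(n+k)!}=\sum_{k\geq0}\bar\phi_k\,I^kG=\bar P(G)=\bar\tau_2 .
\]
Hence $u=\tau_2$ by Lemma~\ref{lem-lin}. Since $Q(\bq)/Q(\bq-[z^{-1}])=g(z)$, Lemma~\ref{lem-ber} gives
\[
Q\circ T_0\circ Q^{-1}(\tau_1)=[z^0]\,g(z)\,\tau_1(\bq-[z^{-1}])\,e^\xi=\tau_1u=\tau_1\tau_2 .\qedhere
\]
\end{proof}

\section{The generalized BGW solution}\label{sec4}

From now on $(\tau_1,\tau_2)$ is as in Theorem~\ref{thm}. Observe that $[D,\p_n]=-n\p_n$, and that
$\overline{Df}=(x-1)\bar f'$ for all $f\in\CC[[\bq]]$.

\begin{lem}\label{lem-hom}
We have $D\chi_k=-k\chi_k$ for $k\geq0$, and $[D,B_n]=-nB_n$ for $n\geq1$.
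\end{lem}

\begin{proof}
By Taylor's formula, $\phi_k$ is a linear combination of the quotients
$(\p_{n_1}\cdots\p_{n_r}\tau_1)/\tau_1$ with $n_1+\dots+n_r=k$. So~\eqref{scal} implies $D\phi_k=-k\phi_k$.

Extend the commutator with $D$ from differential to pseudo-differential operators by
$[D,\sum c_k\p^k]=\sum(Dc_k-kc_k)\p^k$. This is a derivation, by~\eqref{leib} and
$D(c^{(l)})=(Dc)^{(l)}-lc^{(l)}$. We have just shown that $[D,P]=0$. Therefore
\[
0=[D,P^{-1}]=\sum_{k\geq0}\p^{-k}\circ(D\chi_k+k\chi_k),\qquad
[D,P\p^nP^{-1}]=-nP\p^nP^{-1} .
\]
The first identity is the first claim. The differential part of the second is the second claim, since
$L^{n/2}=P\p^nP^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
From $\tau_2'=\rho\tau_2$, $\bar\rho=0$ and $\tau_2({\bf 0})=1$ we get $\bar\tau_2=1$.

By Lemma~\ref{lem-hom}, $(1-x)\bar\chi_k'=k\bar\chi_k$. Thus $\bar\chi_k=a_k(1-x)^{-k}$ with constants $a_k$,
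and $a_0=1$. To find them, use $\chi\,\p^2=\p^2\circ\chi-2\p\circ\chi'+\chi''$ to move all powers of $\p$ to
the left in the identity $\p^2\circ P^{-1}=P^{-1}\circ L$. The coefficient of $\p^{-k}$ gives
$2\chi_{k+1}'=\chi_k''+2w\chi_k$. By~\eqref{ini} this restricts to $2(k+1)a_{k+1}=(k(k+1)+2C)\,a_k$, so
\[
a_k=\frac1{k!}\prod_{i=1}^k\Bigl(C+\frac{i(i-1)}2\Bigr).
\]
Now~\eqref{gn} reads $g_0=1$ and, for $n\geq1$,
\[
g_n=\sum_{k=0}^na_k\,\p^{\,n-k}(1-x)^{-k}\Big|_{x=0}=\sum_{k=1}^na_k\,\frac{(n-1)!}{(k-1)!} .
\]
This is~\eqref{gbgw}, and Proposition~\ref{prp} yields the first equation in~\eqref{main}.

By Lemma~\ref{lem-hom} again, $(\p_n-B_n)\circ D=(D+n)\circ(\p_n-B_n)$. So $D\tau_2$ is a solution
of~\eqref{lin}. Its initial value is $(x-1)\bar\tau_2'=0$, whence $D\tau_2=0$ by Lemma~\ref{lem-lin}.
Together with~\eqref{scal} this gives $(D+C)(\tau_1\tau_2)=0$.
\end{proof}

\begin{rmk}
The same proof allows a second parameter. Replace $\bar\rho=0$ in~\eqref{ini} by $\bar\rho=s/(1-x)$,
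$s\in\CC$. Then $\bar\tau_2=(1-x)^{-s}$, so the first equation in~\eqref{main} holds with
\[
g_n=\sum_{k=0}^na_k\prod_{j=k}^{n-1}(s+j).
\]
The solution $(D+s)\tau_2$ of~\eqref{lin} has zero initial value, so $(D+C+s)\,\taue=0$.
\end{rmk}

\appendix

\section{Proofs of Lemmas~\ref{lem-lin} and~\ref{lem-ber}}\label{app}

The arguments below are the usual ones; compare~\cite[Section~3]{B2} and~\cite[Section~3]{YZ}.

\begin{proof}[Proof of Lemma~\ref{lem-lin}]
It is classical that the solution $K_n$ of the Lenard recursion~\eqref{recK} is the coefficient of $\p^{-1}$
in $L^{n/2}$; see~\cite{Di} or~\cite[Section~2]{BDY}. For odd $n$ the operator $L^{n/2}$ is skew-adjoint,
which forces
\[
L^{n/2}-B_n=K_n\p^{-1}-\tfrac12K_n'\p^{-2}+\cdots .
\]
For even $n$ both sides are zero. Multiplying by $L$ on the left and taking differential parts, we obtain
$B_{n+2}=LB_n+K_n\p+\frac32K_n'$. Moreover $\tau_2^{-1}\circ L\circ\tau_2=(\p+\rho)^2+2w$. So the quotients
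$(B_n\tau_2)/\tau_2$ satisfy~\eqref{recR}. They equal $R_n$ for $n=1,2$, hence for all~$n$. This
is~\eqref{lin} for $\tau_2$.

For uniqueness, suppose that $u\neq0$ solves~\eqref{lin} and $\bar u=0$. Let $m\geq1$ be the least number of
factors $q_2,q_3,\dots$, counted with multiplicity, in a monomial of~$u$. For some $n\geq2$ the series
$\p_nu$ has a monomial with $m-1$ such factors. But $B_nu$ has none, as $B_n$ differentiates only in~$x$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-ber}]
Both sides preserve the degree, so we may take $f=s_\lambda$. The shift by $-[z^{-1}]$ multiplies
$\sum h_ky^k$ by $1-y/z$, and so sends $h_k$ to $h_k-z^{-1}h_{k-1}$. Consider the square matrix with columns
$j=0,\dots,\ell$, top row $(z^{-j})$, and further rows $(h_{\lambda_i-i+j})$, $i=1,\dots,\ell$. Subtracting
$z^{-1}$ times column $j-1$ from column~$j$, for $j=\ell,\dots,1$, shows that its determinant is
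$s_\lambda(\bq-[z^{-1}])$. Multiplying by $e^\xi$ and taking $[z^0]$ replaces the top row by~$(h_j)$.

Let $i\geq0$ be the largest index with $\lambda_i>i$. If $\lambda_{i+1}\leq i$, moving the top row below
row~$i$ turns the determinant into the right-hand side of~\eqref{T0}. Otherwise $\lambda_{i+1}=i+1$. Then no
index satisfies the condition in~\eqref{T0}, and the determinant is zero because row $i+1$ equals the top row.
\end{proof}

\end{document}
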